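\documentclass[12pt,a4paper]{amsart}
\usepackage{mathptmx,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sampling at the Nyquist Rate]{Sampling at the Nyquist Rate in Spaces
of Variable Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the spectral subspaces of the operator $f\mapsto-(pf')'$ on
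$\bR$ have a Shannon sampling theorem, that is, a Riesz basis of reproducing
kernels. If $p$ has bounded variation or is periodic, we construct such a basis
for every bandwidth from the zeros of a solution of the Sturm-Liouville
equation. In general the answer is negative. There are smooth coefficients
that tend to a constant and whose variation grows arbitrarily slowly, for
which no bandwidth admits such a basis. For a random step function the Nyquist
rate is not even attained in density: sets of sampling are strictly denser, and
sets of interpolation strictly sparser, than the integrated density of states.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GK1} Gr\"ochenig and Klotz used Sturm-Liouville operators to give a
meaning to a bandwidth that changes with time. Throughout this paper $p$ is a
measurable function on $\bR$ with $0<\inf p\le\sup p<\infty$, and
$A_pf=-(pf')'$. For $\Omega>0$ the associated Paley-Wiener space is the
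spectral subspace
\[
PW_\Omega(A_p)=\chi_{[0,\Omega]}(A_p)L^2(\bR).
\]
For $p\equiv1$ it consists of the functions with Fourier transform supported in
$[-\sqrt\Omega,\sqrt\Omega]$. In general one thinks of $(\Omega/p(x))^{1/2}$ as
the highest frequency present near $x$.

A set $X\subset\bR$ is a \emph{set of stable sampling} if
$\sum_{x\in X}|f(x)|^2\asymp\|f\|_2^2$ on $PW_\Omega(A_p)$. It is a \emph{set
of interpolation} if every element of $\ell^2(X)$ is the restriction of a
function in this space. A set with both properties is called \emph{complete
interpolating}. Equivalently, the reproducing kernels at the points of $X$ form
a Riesz basis. With the dual basis $(S_x)$ one then has a cardinal series
\[
f=\sum_{x\in X}f(x)S_x,\qquad f\in PW_\Omega(A_p),
\]
in which no sample is redundant. For $p\equiv1$ and $X=\pi\Omega^{-1/2}\bZ$
this is Shannon's theorem.

Shannon's theorem is the first of the three properties that \cite{GK1} demands
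of a notion of bandwidth, and it is proved there when $p$ is a step function
with one jump. For other coefficients the known results surround the Nyquist
rate without reaching it. A maximal gap condition suffices for sampling
\cite{GK1}. Necessary density conditions in the style of Landau \cite{La} hold
if $p$ is smooth and eventually constant \cite{GK1}, if $p$ is slowly
oscillating \cite{GK2}, and, by the work of Celiz, Gr\"ochenig and Klotz
\cite{CGK}, if $p$ is a step function with finitely many jumps. Under
localization assumptions on the kernel, Bownik and van Velthoven
\cite{BV1,BV2} found sets of sampling and of interpolation with density
arbitrarily close to the critical one. To our knowledge the existence of a
complete interpolating set was open already for two jumps.

Our first result provides such sets under a condition on the solutions at the
single energy $\Omega$.

\begin{thm}[Shannon theorem]\label{thm:shannon}
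Assume that $-(pf')'=\Omega f$ has two linearly independent, bounded, real
solutions $u,v$ such that
\begin{equation}\label{eq:hyp}
\epsilon_R:=\sup_{x\in\bR}\frac1R\Big|\int_x^{x+R}u(y)v(y)\,dy\Big|\to0
\qquad(R\to\infty).
\end{equation}
Then the zero set of $u$ is complete interpolating for $PW_\Omega(A_p)$.
\end{thm}

The classical case is $u=\sin\sqrt\Omega x$, $v=\cos\sqrt\Omega x$. The
next statement includes all the step functions of \cite{CGK}, and for these the
nodes are explicit (Section~\ref{sec:bv}).

\begin{cor}\label{cor:main}
Assume that $p$ is periodic, or that $1/p=b+h$, where $b$ has bounded
variation on $\bR$, $\inf b>0$, and $h\in L^1(\bR)$. Then $PW_\Omega(A_p)$ has a
complete interpolating set for every $\Omega>0$.
\end{cor}

One might expect the same for every $p$. This is false, and the finiteness of
the variation and of the $L^1$-norm in Corollary~\ref{cor:main} cannot be
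replaced by any rate of growth.

\begin{thm}[Failure of the Shannon theorem]\label{thm:fail}
For the following coefficients there is no $\Omega>0$ for which
$PW_\Omega(A_p)$ has a complete interpolating set.
\begin{enumerate}
\item Given an increasing, unbounded $\gamma:[0,\infty)\to[0,\infty)$, a
suitable $p\in C^\infty(\bR)$ such that $p-1$ and all its derivatives vanish at
infinity and
\[
\int_{-r}^r\big(|p-1|+|p'|\big)\le\gamma(r)\qquad\text{for all }r>0.
\]
\item The step function that equals $1$ on $(-\infty,0)$ and then takes the
values $1,4,1,4,\dots$ on consecutive intervals of lengths
$\ell_1,2\ell_1,\ell_2,2\ell_2,\dots$, where $\ell_n=1+(\log n)\sin^2(\log n)$.
\end{enumerate}
\end{thm}

The coefficients in (1) belong to the class for which \cite{GK2} obtains the
classical critical density $\sqrt\Omega/\pi$. For a random coefficient the
failure is visible in the density itself. Let $p$ be the \emph{telegraph
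process}, the stationary Markov process that switches between two different
positive values at the points of a Poisson process of rate one. If
$k_{[0,\Omega]}$ is the reproducing kernel of $PW_\Omega(A_p)$, then the
Nyquist rate is the integrated density of states
$N(\Omega)=\mathbb{E}\,k_{[0,\Omega]}(0,0)$.

\begin{thm}[Strict density theorem]\label{thm:strict}
For almost every realization $p$ of the telegraph process, the following holds
for all $\Omega>0$.
\begin{enumerate}
\item Every set of stable sampling $X$ for $PW_\Omega(A_p)$ satisfies
\[
\liminf_{r\to\infty}\frac{\#(X\cap[-r,r])}{2r}>N(\Omega).
\]
\item Every set of interpolation $X$ for $PW_\Omega(A_p)$ satisfies
\[
\limsup_{r\to\infty}\frac{\#(X\cap[-r,r])}{2r}<N(\Omega).
\]
\end{enumerate}
\end{thm}

Theorems~\ref{thm:fail} and~\ref{thm:strict} remain true when point values are
replaced by arbitrary local averages (Definition~\ref{def:local}), and we prove
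them in this form.

For classical Paley-Wiener spaces, the first spectrum without a Riesz basis of
reproducing kernels was constructed by Kozma, Nitzan and Olevski\u{\i}
\cite{KNO}. Recent examples, including balls and triangles, are due to
Ortega-Cerd\`a \cite{OC} and Wan \cite{Wa}. There the obstruction comes from
the shape of the spectral set. In our setting the spectral set is always an
interval, and the obstruction lies in the operator. If $\Omega$ is slightly
above a spectral gap, then the part of the spectrum below the gap gives a well
localized subspace, and the part above the gap consists of widely spread
functions. We show that local measurements cannot treat both parts stably
without redundancy. The localization step resembles the IMS formula for
Schr\"odinger operators. The passage to densities follows Beurling's method of
weak limits, as used for strict inequalities in \cite{GHOR}, and the relation
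between excess and density of frames in \cite{BCHL,BV1}.

Theorem~\ref{thm:shannon} rests on a symmetry. By the Wirtinger argument of
\cite{GK1}, a function in $PW_\Omega(A_p)$ that is small on the zeros of $u$
has most of its spectrum close to $\Omega$. (Zeros of eigenfunctions also serve
as nodes in the theory of $n$-widths \cite{MM}.) We write the equation as a
canonical system \cite{Re} and compare it with a Dirac operator whose spectrum
is symmetric. It turns out that half of the spectral mass of such a function
must lie above $\Omega$, which is impossible. The comparison uses the Kato
square root estimate in the form of \cite{AKM,AAM}.

\subsection{Organization}
Section~\ref{sec:prel} collects the required spectral theory.
Theorem~\ref{thm:shannon} is proved in Section~\ref{sec:shannon}.
Section~\ref{sec:ex} treats examples and contains the proof of
Corollary~\ref{cor:main}. Theorems~\ref{thm:fail} and~\ref{thm:strict} are
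proved in Section~\ref{sec:dens}, which is independent of
Section~\ref{sec:shannon}.

\section{Spectral Theory of the Operator $A_p$}\label{sec:prel}

The operator $A=A_p$ is defined by the form $\int p|f'|^2$ on $H^1=H^1(\bR)$.
We write
\[
T=A-\Omega,\quad P=\chi_{[0,\Omega]}(A),\quad PW=PL^2,\quad
q(f)=\int p|f'|^2-\Omega|f|^2 .
\]
A \emph{solution} is a function $f$ such that $f$ and $pf'$ are locally
absolutely continuous and $-(pf')'=\Omega f$. The symbol $\|\cdot\|$ denotes
the norm of $L^2$ or $\ell^2$, or the corresponding operator norm. Constants
$C$ may depend on $\Omega$, on the bounds of $p$, and on data that have been
fixed.

The norms $\|(A+1)^{\pm1/2}f\|$ are equivalent to those of $H^{\pm1}$. Thus the
functional calculus extends to $H^{-1}$, and bounded functions of $A$ with
compact support map $H^{-1}$ into $H^1$. For a bounded Borel set $\Lambda$ the
diagonal $k_\Lambda(x,x)=\|\chi_\Lambda(A)\delta_x\|^2$ of the reproducing
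kernel is bounded and continuous. We also use the Sobolev inequality
\begin{equation}\label{eq:sob}
\sum_{m\in\bZ}\ \sup_{[m,m+1]}|f|^2\le C\|f\|\,\|f\|_{H^1}.
\end{equation}

\begin{lem}\label{lem:ode}
Let $I$ be an interval of length $\ell$, and let $f$ be a solution or an
element of the domain of $A$. Then
\[
\sup_I\big(|f|+|pf'|\big)\le C_\ell\big(\|f\|_{L^2(I)}+\|Tf\|_{L^2(I)}\big),
\]
and the distance in $L^2(I)$ from $f$ to the space of solutions is at most
$C_\ell\|Tf\|_{L^2(I)}$.
\end{lem}

\begin{proof}
The oscillation of $pf'$ on $I$ is at most $\int_I|Af|$. Choose $x_1,x_2$ in
the first and the last third of $I$ with $|f(x_i)|^2\le3\ell^{-1}\int_I|f|^2$.
The identity $f(x_2)-f(x_1)=\int_{x_1}^{x_2}p^{-1}(pf')$ then bounds $pf'$, and
hence $f$, on $I$. For the second claim, subtract the solution with the same
Cauchy data at an endpoint and apply Gronwall's inequality.
\end{proof}

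\begin{lem}\label{lem:few}
Let $\Lambda\subset[\Omega-\delta,\Omega+\delta]$ with $\delta\le1$. On every
interval $I$ of length one, $\sup_Ik_\Lambda(x,x)\le C\int_Ik_\Lambda(x,x)\,dx$.
For every $\ell$ there is $\delta(\ell)>0$ such that
$\int_Ik_\Lambda(x,x)\,dx\le4$ whenever $|I|=\ell$ and $\delta\le\delta(\ell)$.
\end{lem}

\begin{proof}
Let $(f_n)$ be an orthonormal basis of the range of $\chi_\Lambda(A)$. Then
$\sum|f_n(x)|^2=k_\Lambda(x,x)$ and
$\sum|Tf_n(x)|^2=\|T\chi_\Lambda(A)\delta_x\|^2\le\delta^2k_\Lambda(x,x)$.
The first claim follows by summing the first estimate of Lemma~\ref{lem:ode}.
Next split each $f_n$ in $L^2(I)$ into its projection on the two-dimensional
space of solutions and the remainder. Bessel's inequality and
Lemma~\ref{lem:ode} give
\[
\int_Ik_\Lambda(x,x)\,dx\le2+C_\ell^2\delta^2\int_Ik_\Lambda(x,x)\,dx .
\]
It suffices to take $C_\ell^2\delta^2\le1/2$.
\end{proof}

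\begin{lem}\label{lem:conv}
Assume that $1/K\le p_n\le K$, that $p_n\to p$ in $L^1_{\mathrm{loc}}$, and
that $\Omega_n\to\Omega$. If $\Omega$ is not an eigenvalue of $A_p$, then
$P_n=\chi_{[0,\Omega_n]}(A_{p_n})$ converges strongly to $P$.
\end{lem}

\begin{proof}
Let $g_n=(A_{p_n}+1)^{-1}f$ and $g=(A_p+1)^{-1}f$. Then
$(A_{p_n}+1)(g_n-g)=((p_n-p)g')'$, which tends to zero in $H^{-1}$. So the
resolvents converge strongly, and therefore $\psi(A_{p_n})\to\psi(A_p)$
strongly for $\psi\in C_c(\bR)$. Enclosing $\chi_{[0,\Omega_n]}$ between two
such functions shows that $P_n\to P$ weakly. For projections this implies
strong convergence.
\end{proof}

For periodic $p$ we use Floquet theory \cite{BES}. The operator has no
eigenvalues. Its spectrum is a union of nondegenerate closed intervals, and it
consists of those $\lambda$ for which the transfer matrix over one period has
trace in $[-2,2]$. A \emph{gap} is a bounded component of
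$\bR\setminus\sigma(A)$. If $\lambda>0$ is in the spectrum and is not an
endpoint of a gap, then either the trace lies in $(-2,2)$ or the transfer
matrix is $\pm1$.

Finally we state the one deep result that we need. Let
\[
D=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\frac{d}{dx},
\]
a self-adjoint operator on $L^2(\bR,\bC^2)$ with domain $H^1(\bR,\bC^2)$. For
$0<\tau_0<\tau$ define
\begin{equation}\label{eq:omega}
\omega(z)=\frac1\pi\int_{\tau_0<|t|<\tau}\frac{dt}{z-it}
=\frac2\pi\int_{\tau_0}^{\tau}\frac{z\,dt}{z^2+t^2}.
\end{equation}
This function is odd and satisfies $|\omega|\le1$ on $\bR$. It is bounded,
uniformly in $\tau_0$ and $\tau$, on every double sector
$|\arg(\pm z)|\le\varphi<\pi/2$.

\begin{thm}[{\cite[Thm.~3.1]{AKM}, \cite[Sec.~1]{AAM}}]\label{thm:kato}
Let $B$ be a measurable function with values in $\bC^{2\times2}$ such that
$|B(x)|\le K$ and $\operatorname{Re}B(x)\ge1/K$. Then $BD$ is bisectorial and
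has a bounded holomorphic functional calculus on a double sector of angle less
than $\pi/2$. The angle and the bounds depend only on $K$. In particular,
$\|\omega(BD)\|\le C(K)$ for all $\tau_0,\tau$.
\end{thm}

If $B_0$ and $B_1$ both satisfy these assumptions, then
\begin{equation}\label{eq:lip}
\|\omega(B_1D)-\omega(B_0D)\|\le C(K)\|B_1-B_0\|_\infty .
\end{equation}
Indeed, $B_\zeta=B_0+\zeta(B_1-B_0)$ satisfies them with $2K$ in place of $K$
for $|\zeta|\le(2K\|B_1-B_0\|_\infty)^{-1}$. By \eqref{eq:omega},
$\omega(B_\zeta D)$ is holomorphic in $\zeta$. The Schwarz lemma gives
\eqref{eq:lip} if the radius of this disc exceeds one, and otherwise
\eqref{eq:lip} follows from the uniform bound.

\section{Paley-Wiener Spaces with a Shannon Theorem}\label{sec:shannon}

\subsection{The zeros of a solution}
Let $u\ne0$ be a real solution, and let $Z=\{z_k\}_{k\in\bZ}$ be its zeros in
increasing order. By Sturm's comparison theorem,
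\begin{equation}\label{eq:gaps}
\pi(\inf p/\Omega)^{1/2}\le z_{k+1}-z_k\le\pi(\sup p/\Omega)^{1/2}.
\end{equation}
So restriction to $Z$ is bounded from $H^1$ to $\ell^2$, by \eqref{eq:sob}. The
set $Z$ is complete interpolating if and only if this map is bounded below on
$PW$ and has dense range, that is, if the following two conditions hold.
\begin{itemize}
\item[(S)] There is no sequence $f_n\in PW$ with $\|f_n\|=1$ and
$\|f_n|_Z\|\to0$.
\item[(I)] If $c\in\ell^2$ and $\nu=\sum_kc_k\delta_{z_k}\in H^{-1}$ satisfies
$P\nu=0$, then $\nu=0$.
\end{itemize}
In (I) we may take $c$ real. We denote by $\rho$ the spectral measure of such a
$\nu$ with respect to $T$. It is carried by $(0,\infty)$, and
$\int(1+\lambda)^{-1}d\rho(\lambda)<\infty$.

\begin{lem}\label{lem:wirt}
If $f_n\in PW$, $\|f_n\|=1$ and $\|f_n|_Z\|\to0$, then $\|Tf_n\|\to0$.
\end{lem}

\begin{proof}
On $[z_k,z_{k+1}]$ the function $u$ is a Dirichlet eigenfunction without
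interior zeros, so $\Omega$ is the lowest Dirichlet eigenvalue. Hence
$q(f)\ge0$ for every $f\in H^1$ that vanishes on $Z$. The piecewise linear
interpolant of $f_n|_Z$ tends to zero in $H^1$, by \eqref{eq:gaps}. Subtracting
it, we obtain $\liminf q(f_n)\ge0$. On $PW$ we have $-\Omega\le T\le0$, so that
$\|Tf_n\|^2\le-\Omega\,q(f_n)$.
\end{proof}

This already settles the case of a bandwidth outside the spectrum.

\begin{prop}\label{prop:gap}
Let $\Omega>0$ lie outside $\sigma(A)$, and let $u\ne0$ be a real solution that
is square integrable near $+\infty$. Then $Z$ is complete interpolating.
\end{prop}

\begin{proof}
Since $T$ is invertible, (S) follows from Lemma~\ref{lem:wirt}. The kernel of
$T^{-1}$ is $u(\max(x,y))\,w(\min(x,y))$ for a suitable solution $w$
\cite[Ch.~9]{Te}, so it vanishes on $Z\times Z$. For $\nu$ as in (I) we get
$\int\lambda^{-1}d\rho=\ip{T^{-1}\nu}{\nu}=0$, and thus $\nu=0$.
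\end{proof}

\subsection{Reduction to a first order system}
For the rest of this section $u$ and $v$ are as in Theorem~\ref{thm:shannon},
normalized by $u\,pv'-v\,pu'=1$. By Lemma~\ref{lem:ode}, $pu'$ and $pv'$ are
bounded. The \emph{coordinates} of $f\in H^1$ are the vector $Y=(Y_1,Y_2)^T$
given by
\[
Y_1=pv'f-v\,pf',\qquad Y_2=u\,pf'-pu'f .
\]
Then $f=uY_1+vY_2$ and $\|Y\|\le C\|f\|_{H^1}$. If $Tf$ is a locally finite
measure, then
\begin{equation}\label{eq:coord}
Y_1'=v\,Tf,\qquad Y_2'=-u\,Tf .
\end{equation}
With $\Phi=(u,v)^T$ this reads $DY=\Phi\,Tf$. For $f$ in the domain of $A$ we
therefore have
\begin{equation}\label{eq:Ybounds}
\|Y\|\le C(\|f\|+\|Tf\|),\qquad\|Y'\|\le C\|Tf\|.
\end{equation}

Put $M=\Phi\Phi^T$, so that $\Phi f=MY$. For $R\in\bN$, let $M_R$ be the step
function whose value on $[mR,(m+1)R)$ is the mean of $M$ over this interval.
If $w=\xi_1u+\xi_2v$ and $|I|=1$, then the normalization and
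Lemma~\ref{lem:ode} give $|\xi|\le C\|w\|_{L^2(I)}$. Consequently $\Omega$ is
not an eigenvalue of $A$, and
\[
1/C\le M_R\le C\qquad\text{independently of }R .
\]
The off-diagonal entries of $M_R$ are bounded by $\epsilon_R$. The difference
$\Delta=M-M_R$ has a primitive bounded by $CR$, so integration by parts yields
\begin{equation}\label{eq:avg}
|\ip{\Delta V}{W}|\le CR\big(\|V'\|\|W\|+\|V\|\|W'\|\big),\qquad
V,W\in H^1(\bR,\bC^2).
\end{equation}

\subsection{Symmetry of the spectrum near $\Omega$}
The next estimate is the core of the proof. It says that a slowly modulated
multiple of $u$, or of $v$, has about as much spectral mass above $\Omega$ as
below.

\begin{prop}\label{prop:sym}
Let $f$ be in the domain of $A$, with $\|f\|=1$, $\|Tf\|\le1$ and coordinates
$Y$. Then for every $R\in\bN$,
\[
|\ip{\sgn(T)f}{f}|\le C\big(\|Y_1\|\|Y_2\|+\epsilon_R+R\|Tf\|^{1/2}\big).
\]
\end{prop}

\begin{proof}
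Take $\tau=\|Tf\|^{1/2}$ and $0<\tau_0<\tau$ in \eqref{eq:omega}. The operator
$T_R=M_R^{-1}D$ is self-adjoint for the inner product $\ip{M_R\,\cdot}{\cdot}$,
whose norm is equivalent to the usual one, uniformly in $R$.

\emph{Step 1: comparison of $T$ and $T_R$.} For $0<|t|\le1$, let $V_t$ be the
coordinates of $(T-it)^{-1}f$, and let $W_t=(T_R-it)^{-1}Y$. Then
\[
(D-itM)V_t=MY,\qquad(D-itM_R)W_t=M_RY .
\]
The spectral theorem and \eqref{eq:Ybounds} give
\begin{equation}\label{eq:VW}
\|V_t\|+\|W_t\|\le C/|t|,\qquad\|V_t'\|+\|W_t'\|\le C .
\end{equation}
We have $\ip{(T-it)^{-1}f}{f}=\ip{V_t}{MY}=\ip{V_t}{\Delta Y}+\ip{V_t}{M_RY}$,
and
\[
\ip{V_t}{M_RY}=\ip{V_t}{(D+itM_R)W_{-t}}=\ip{MY+it\Delta V_t}{W_{-t}} .
\]
Integrate over $\tau_0<|t|<\tau$ and divide by $\pi$. Let $V$ be the
coordinates of $\omega(T)f$, and let $W=\omega(T_R)Y$. We obtain
\[
\ip{\omega(T)f}{f}-\ip{M_RY}{W}
=\ip{V}{\Delta Y}+\ip{\Delta Y}{W}
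+\frac1\pi\int_{\tau_0<|t|<\tau}it\ip{\Delta V_t}{W_{-t}}\,dt .
\]
Since $|\omega|\le1$ on $\bR$, the functions $Y,V,W$ have norm at most $C$, and
their derivatives have norm at most $C\|Tf\|$. By \eqref{eq:avg} and
\eqref{eq:VW}, the right-hand side is at most $CR(\|Tf\|+\tau)$ in absolute
value.

\emph{Step 2: the diagonal model.} Let $M_R^0$ be the diagonal part of $M_R$,
and let $T_R^0=(M_R^0)^{-1}D$. By \eqref{eq:lip},
\[
|\ip{M_RY}{W}-\ip{M_R^0Y}{\omega(T_R^0)Y}|\le C\epsilon_R .
\]
The matrix $\operatorname{diag}(1,-1)$ anticommutes with $T_R^0$. As $\omega$
is odd, it also anticommutes with $\omega(T_R^0)$. Thus $\omega(T_R^0)$ is an
off-diagonal operator matrix, and
$|\ip{M_R^0Y}{\omega(T_R^0)Y}|\le C\|Y_1\|\|Y_2\|$.

\emph{Step 3.} As $\tau_0\to0$, the function $\omega(\lambda)$ converges
boundedly to $\frac2\pi\arctan(\tau/\lambda)$ for $\lambda\ne0$. This limit
differs from $\sgn\lambda$ by at most $|\lambda|/\tau$. The resulting error is
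at most $\|Tf\|/\tau=\|Tf\|^{1/2}$.
\end{proof}

Letting first $n\to\infty$ and then $R\to\infty$, we conclude the following.

\begin{cor}\label{cor:sym}
Let $\|f_n\|=1$ and $\|Tf_n\|\to0$. If one of the two coordinates of $f_n$
tends to zero in $L^2$, then $\ip{\sgn(T)f_n}{f_n}\to0$.
\end{cor}

\subsection{Proof of Theorem~\ref{thm:shannon}}
\emph{Condition (S).} Suppose that $f_n\in PW$, $\|f_n\|=1$ and
$\|f_n|_Z\|\to0$, and let $Y^{(n)}$ be the coordinates of $f_n$. By
Lemma~\ref{lem:wirt}, $\|Tf_n\|\to0$. At the nodes we have
$Y^{(n)}_2(z_k)=-(pu')(z_k)f_n(z_k)$. Hence, by \eqref{eq:gaps} and
\eqref{eq:Ybounds},
\[
\|Y_2^{(n)}\|^2\le C\sum_k|Y_2^{(n)}(z_k)|^2+C\|(Y_2^{(n)})'\|^2\to0 .
\]
Corollary~\ref{cor:sym} gives $\ip{\sgn(T)f_n}{f_n}\to0$. This is impossible,
because $\sgn(T)=-1$ on $PW$.

\emph{Condition (I).} Let $\nu$ be real and as in (I). For $0<t\le1$ set
$g_t=\varphi_t(T)\nu$, where $\varphi_t(\lambda)=(\lambda+t)^{-1}$ for
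$\lambda>0$ and $\varphi_t(\lambda)=0$ otherwise. Then $g_t\in H^1$ is real and
$Tg_t=\nu-tg_t$. Let $Y$ be the coordinates of $g_t$. They are locally bounded.
Since $u\nu=0$, \eqref{eq:coord} gives $Y_2'=tug_t$, so $Y_2\in H^1$. It
follows that $vY_2$ and $uY_1=g_t-vY_2$ are in $H^1$, and $uY_1$ vanishes on
$Z$. Therefore
\[
\ip{Tg_t}{uY_1}=-t\int uY_1g_t,\qquad
\ip{Tg_t}{vY_2}=\ip{Y_1'}{Y_2}=-\int Y_1Y_2'=-t\int uY_1g_t .
\]
Adding these identities, we obtain
\begin{equation}\label{eq:rellich}
0\le\int\frac{\lambda\,d\rho(\lambda)}{(\lambda+t)^2}=q(g_t)=-2t\int uY_1g_t .
\end{equation}
Let $f_t=\chi_{(0,1]}(T)g_t$. Both $\|Tf_t\|$ and $\|g_t-f_t\|_{H^1}$ are
bounded independently of $t$, and $\|f_t\|$ increases as $t\downarrow0$.

Suppose that $\|f_t\|\to\infty$. Put $\tilde f_t=f_t/\|f_t\|$ and let $\tilde Y$
be its coordinates. Then $\|T\tilde f_t\|\to0$, and $\tilde Y-Y/\|f_t\|\to0$ in
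$L^2$. By \eqref{eq:rellich},
\[
\ip{M\tilde Y}{(\tilde Y_1,0)^T}=\int u\tilde Y_1\tilde f_t\le o(1)
\qquad(t\to0).
\]
For fixed $R$, \eqref{eq:avg} and \eqref{eq:Ybounds} allow us to replace $M$ by
$M_R$ in this inequality. Hence
$\limsup_{t\to0}\|\tilde Y_1\|^2\le C\epsilon_R$ for every $R$, that is,
$\tilde Y_1\to0$. This contradicts Corollary~\ref{cor:sym}, since
$\sgn(T)\tilde f_t=\tilde f_t$.

So $\|f_t\|$ is bounded, and then $\|g_t\|_{H^1}$ is bounded as well. The
right-hand side of \eqref{eq:rellich} tends to zero, while the integral with
respect to $\rho$ increases to $\int\lambda^{-1}d\rho$. Thus $\rho=0$ and
$\nu=0$. \qed

\section{Explicit examples}\label{sec:ex}

The first two subsections prove Corollary~\ref{cor:main}. The third prepares
the counterexamples.

\subsection{Step functions and bounded variation}\label{sec:bv}
Let $1/p=b+h$ as in Corollary~\ref{cor:main}. On the space of real solutions
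consider the positive definite forms
\[
\mathcal E_x(f,g)=\Omega f(x)g(x)+b(x)\,(pf')(x)\,(pg')(x).
\]
As measures in $x$,
\[
d\mathcal E_x(f,f)=(pf')^2\,db+2\Omega h\,f\,pf'\,dx .
\]
For $f\ne0$ it follows that
$|d\log\mathcal E_x(f,f)|\le|d\log b|+C|h|\,dx$, and the right-hand side has
finite mass. So $f$ and $pf'$ are bounded, and $\mathcal E_x$ converges to
positive definite forms $\mathcal E_\pm$ as $x\to\pm\infty$. Choose a basis
$u,v$ that is orthogonal for both $\mathcal E_+$ and $\mathcal E_-$. Then
\[
2\Omega uv=\mathcal E_x(u,v)+h\,(pu')(pv')-(u\,pv')' .
\]
The first term on the right is bounded and vanishes at infinity, the second is
integrable, and the third has a bounded primitive. This proves \eqref{eq:hyp},
and Theorem~\ref{thm:shannon} applies.

If $p$ has finitely many jumps, take $b=1/p$. Then $\mathcal E_\pm$ are the
values of $\mathcal E_x$ on the two unbounded intervals, and they are computed
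from a finite product of transfer matrices. Finding $u$ amounts to a
$2\times2$ generalized eigenvalue problem. On each interval where $p=p_j$, the
nodes form an arithmetic progression with step $\pi(p_j/\Omega)^{1/2}$. Thus
one samples at exactly the local Nyquist rate, and the solution $u$ supplies
the offsets.

\subsection{Periodic coefficients}
If $\Omega$ lies in a gap, Proposition~\ref{prop:gap} applies. If $\Omega$ is an
endpoint of a gap, then $PW_\Omega(A_p)=PW_{\Omega'}(A_p)$ for every $\Omega'$
in this gap, because there are no eigenvalues. In the remaining case all
solutions are almost periodic. The mean value of the product of two solutions
then exists uniformly in the position of the interval, and it defines a
symmetric bilinear form. An orthogonal basis $u,v$ for this form satisfies
\eqref{eq:hyp}. \qed

\subsection{Two coefficients with gaps}\label{sec:gaps}
(a) Let $a_1\ne a_2$ be positive. Let $p_0$ take the values $a_1$ and $a_2$
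alternately, on intervals of lengths $\sqrt{a_1}$ and $\sqrt{a_2}$. The trace
of the transfer matrix over one period is
\[
2\cos^2\sqrt\lambda-\big(\sqrt{a_1/a_2}+\sqrt{a_2/a_1}\big)\sin^2\sqrt\lambda .
\]
It equals $2$ for $\sqrt\lambda\in\pi\bN$ and is less than $-2$ for
$\sqrt\lambda\in\pi/2+\pi\bN$. So there are gaps with arbitrarily large
endpoints.

(b) Let $p_0=1+\varepsilon\cos2x$. For $\varepsilon=0$ the lowest antiperiodic
eigenvalue on $[0,\pi]$ is $1$, with eigenfunctions $\cos x$ and $\sin x$. By
first order perturbation theory it splits into
$1\pm\varepsilon/2+O(\varepsilon^2)$. So for small $\varepsilon>0$ there is a
gap whose right endpoint lies in $[1,2]$.

\section{A Strict Density Theorem for Variable Bandwidth}\label{sec:dens}

\subsection{Local measurements}

\begin{defn}\label{def:local}
Let $L\in\bN$. An \emph{$L$-local system} is a family of points $x_j$ and
complex measures $\mu_j$, $j\in J$, with the following properties. Each $\mu_j$
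has total variation at most one and is supported in $[x_j-L,x_j+L]$. Each open
interval of length one contains $x_j$ for at most $L$ indices $j$. We write
\[
\Gamma f=\Big(\int f\,d\mu_j\Big)_{j\in J},\qquad
F=\Gamma P:L^2\to\ell^2(J).
\]
The system is \emph{$\alpha$-stable}, where $\alpha>0$, if
$\|Ff\|\ge\alpha\|f\|$ for all $f\perp\ker F$.
\end{defn}

By \eqref{eq:sob} we have $\|\Gamma f\|^2\le C\|f\|\|f\|_{H^1}$. Let $Q$ and
$Q'$ be the orthogonal projections onto $\ker F^*$ and onto $PW\cap\ker F$. For
an $\alpha$-stable system,
\begin{equation}\label{eq:stable}
\|F^*c\|^2\ge\alpha^2(\|c\|^2-\|Qc\|^2),\qquad
\|Ff\|^2\ge\alpha^2(\|Pf\|^2-\|Q'f\|^2).
\end{equation}
We call a stable system \emph{sampling} if $Q'=0$, \emph{interpolating} if
$Q=0$, and \emph{complete interpolating} if both hold.

These notions extend those of the introduction, with $\mu_j=\delta_{x_j}$. We
only have to check that sets of interpolation and of stable sampling are local.
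On a set of interpolation, the unit vectors have interpolants of uniformly
bounded norm, by the open mapping theorem. These interpolants are
equicontinuous, so the set is separated. For a set of stable sampling, let
$\theta$ be a tent function of height one and large fixed width. Since
$\|\theta-P\theta\|_{H^1}\le C\|\theta'\|$ is small, $|P\theta|\ge1/2$ on the
unit interval at the center of the tent. The upper sampling bound for
$P\theta$ limits the number of points in this interval.

A function $\theta$ on $\bR$ acts on $\ell^2(J)$ as multiplication by
$\theta(x_j)$. In particular this applies to the indicator $1_I$ of an
interval. With $\|\cdot\|_\HS$ the Hilbert-Schmidt norm, set
\[
d(I)=\|Q1_I\|_\HS^2,\qquad d'(I)=\|Q'1_I\|_\HS^2 .
\]
These quantities are additive in $I$. They count the redundant and the missing
measurements in $I$.

\begin{lem}\label{lem:comm}
Fix $p$, $L$ and $\psi\in C_c(\bR)$. There is a function $\eta$ with
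$\eta(R)\to0$ as $R\to\infty$ such that
\[
\|\theta\,\Gamma\psi(A)-\Gamma\psi(A)\,\theta\|_{H^{-1}\to\ell^2}\le\eta(R)
\]
for all $L$-local systems, all $R\ge1$, and all real $\theta$ with
$\|\theta\|_\infty\le2$ and $\|\theta'\|_\infty\le1/R$.
\end{lem}

\begin{proof}
The measure $(\theta(x_j)-\theta)\mu_j$ has total variation at most $L/R$. So
$\|\theta\Gamma-\Gamma\theta\|_{H^1\to\ell^2}\le C/R$. Let $G=(A+1)^{-1}$. From
\[
[\theta,G]=G[A,\theta]G,\qquad
\ip{[A,\theta]f}{g}=\int p\,\theta'(f\bar g'-f'\bar g)
\]
we get $\|[\theta,G^m]\|_{H^{-1}\to H^1}\le C_m/R$ for all $m\ge1$. The function
$(1+\lambda)\psi(\lambda)$ is a uniform limit on $[0,\infty)$ of polynomials in
$(1+\lambda)^{-1}$. Hence $\psi(A)$ is a limit of linear combinations of the
$G^m$, $m\ge1$, in the norm of operators $H^{-1}\to H^1$. Since multiplication
by $\theta$ is uniformly bounded on $H^{\pm1}$, the claim follows.
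\end{proof}

\subsection{The obstruction at the edge of a band}
A periodic coefficient has complete interpolating sets for every $\Omega$. The
next result shows that their stability degenerates just above each gap.

\begin{prop}\label{prop:edge}
Let $p$ be periodic, and let $E$ be the right endpoint of a gap. For all $L$
and $\alpha$ there is $\delta>0$ such that, for $E<\Omega<E+\delta$, no
$L$-local and $\alpha$-stable system is complete interpolating for
$PW_\Omega(A_p)$.
\end{prop}

\begin{proof}
Write $P=P_1+P_2$ with $P_1=\chi_{[0,E)}(A)$ and $P_2=\chi_{[E,\Omega]}(A)\ne0$,
and put $F_i=\Gamma P_i$. Because of the gap, $P_1=\psi(A)$ for some
$\psi\in C_c(\bR)$ that does not depend on $\Omega$. The functions
$k_{[E,\Omega]}(x,x)$ are continuous and periodic. They decrease to zero as
$\Omega\downarrow E$, since $E$ is not an eigenvalue. By Dini's theorem,
\[
\kappa(\Omega):=\max_xk_{[E,\Omega]}(x,x)\to0\qquad(\Omega\downarrow E).
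\]

Suppose that the system is complete interpolating. Then $F^*$ maps $\ell^2(J)$
onto $PW$, so there is a unit vector $c$ with $F^*c$ in the range of $P_2$.
This means that $F_1^*c=0$. For $R\ge1$ and $i\in\bZ$ let
\[
\theta_i(x)=\cos\Big(\frac{x-i\pi R}{2R}\Big)\quad\text{if }|x-i\pi R|\le\pi R,
\qquad\theta_i(x)=0\quad\text{otherwise}.
\]
Then $\sum_i\theta_i^2=1$, and every finite sum $\theta=\sum\pm\theta_i$ is
admissible in Lemma~\ref{lem:comm}. Thus
$\|F_1^*\theta c\|=\|(F_1^*\theta-\theta F_1^*)c\|\le C\eta(R)$. Averaging the
square of this inequality over the signs gives
\[
\sum_i\|F_1^*\theta_ic\|^2\le C\eta(R)^2 .
\]
For the standard basis vectors $e_j$ we have $\|F_2^*e_j\|^2\le\kappa(\Omega)$.
The sequence $\theta_ic$ has at most $CR$ nonzero entries, so
\[
\|F_2^*\theta_ic\|^2\le\kappa(\Omega)\|\theta_ic\|_{\ell^1}^2
\le CR\,\kappa(\Omega)\|\theta_ic\|^2 .
\]
Now use \eqref{eq:stable} with $Q=0$:
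\[
\alpha^2=\alpha^2\sum_i\|\theta_ic\|^2\le\sum_i\|F^*\theta_ic\|^2
\le C\eta(R)^2+CR\,\kappa(\Omega).
\]
Here $C$ and $\eta$ depend neither on the system nor on $\Omega$. Choosing
first $R$ large and then $\Omega$ close to $E$, we reach a contradiction.
\end{proof}

By compactness, a finite piece of such a periodic coefficient already forces
a defect, whatever $p$ looks like elsewhere.

\begin{prop}\label{prop:pattern}
Let $p_0$ be periodic with $1/K\le p_0\le K$, and let $E$ be the right endpoint
of a gap of $A_{p_0}$. Fix $L$, $\alpha$ and $\Omega_0>0$, and set
$s_0=(E/\Omega_0)^{1/2}$. For every $s>s_0$ sufficiently close to $s_0$ there
is $n\in\bN$ with the following property. If $1/K\le p\le K$,
$|\Omega-\Omega_0|\le1/n$, and
\begin{equation}\label{eq:pattern}
\int_{-n}^n|p(y+x)-p_0(x/s)|\,dx\le1/n
\end{equation}
for some $y\in\bR$, then every $L$-local and $\alpha$-stable system for
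$PW_\Omega(A_p)$ satisfies
\[
d(I)+d'(I)\ge1/2,\qquad I=[y-n,y+n].
\]
\end{prop}

\begin{proof}
Let $p_s=p_0(\cdot/s)$. The unitary dilation $f\mapsto\sqrt s\,f(s\,\cdot)$ maps
$PW_{\Omega_0}(A_{p_s})$ onto $PW_{s^2\Omega_0}(A_{p_0})$. For
$s_0\le s\le2s_0$ it changes the parameters $L$ and $\alpha$ by bounded
factors. By Proposition~\ref{prop:edge}, for all $s>s_0$ close to $s_0$,
\begin{equation}\label{eq:none}
\begin{gathered}
\text{no $L$-local and $(\alpha/2)$-stable system}\\
\text{is complete interpolating for }PW_{\Omega_0}(A_{p_s}).
\end{gathered}
\end{equation}
Fix such an $s$, and suppose that the assertion fails for every $n$. After
translations we obtain $p_n\to p_s$ in $L^1_{\mathrm{loc}}$,
$\Omega_n\to\Omega_0$, and $L$-local, $\alpha$-stable systems $\Gamma_n$ for
which $d([-n,n])+d'([-n,n])<1/2$. By Lemma~\ref{lem:conv}, the spectral
projections $P_n$ converge strongly to $P=\chi_{[0,\Omega_0]}(A_{p_s})$.

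Label the measurements with points in $[m,m+1)$ by pairs $(m,l)$ with
$1\le l\le2L$, and assign the zero measure to unused labels. Along a
subsequence, each label is eventually always used or eventually never used.
We may also assume that, for the labels in use, the points converge and the
measures converge in the weak$^*$ sense. The limit is an $L$-local system
$\Gamma$, with an index set $J$.

We claim that $F_n=\Gamma_nP_n\to F=\Gamma P$ and $F_n^*\to F^*$ strongly. For
$f\in L^2$, the functions $P_nf-Pf$ are bounded in $H^1$ and tend to zero in
$L^2$. So $\Gamma_n(P_nf-Pf)\to0$, by \eqref{eq:sob}. Moreover
$\Gamma_ng\to\Gamma g$ for compactly supported $g\in H^1$, and hence for all
$g\in H^1$. This proves the first claim. For each label the measures converge
in the norm of $H^{-1}$, by the Arzel\`a-Ascoli theorem. The operators
$P_n:H^{-1}\to L^2$ are uniformly bounded and converge on the dense subspace
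$L^2$. Thus $F_n^*e_j=P_n\overline{\mu_{n,j}}\to F^*e_j$, which proves the
second claim.

Let $c\in\ell^2(J)$ be finitely supported, and let $f\in L^2$ have compact
support. For large $n$, the bound on $d+d'$ gives $\|Q_nc\|^2\le\|c\|^2/2$ and
$\|Q_n'f\|^2\le\|f\|^2/2$. Passing to the limit in \eqref{eq:stable}, we find
\[
\|F^*c\|^2\ge\tfrac12\alpha^2\|c\|^2,\qquad
\|Ff\|^2\ge\alpha^2\big(\|Pf\|^2-\tfrac12\|f\|^2\big).
\]
By density these inequalities hold for all $c$ and $f$. Hence $\Gamma$ is
complete interpolating and $(\alpha/\sqrt2)$-stable, contrary to
\eqref{eq:none}.
\end{proof}

\subsection{The averaged trace and the number of measurements}
The following identity converts defects into densities. It requires no
assumption on the decay of the reproducing kernel.

\begin{prop}\label{prop:count}
For every local, stable system, as $|I|\to\infty$,
\[
\#\{j:x_j\in I\}-\int_Ik_{[0,\Omega]}(x,x)\,dx=d(I)-d'(I)+o(|I|).
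\]
\end{prop}

\begin{proof}
Let $|I|\ge1$. We first show that
\begin{equation}\label{eq:offdiag}
\|1_IF1_{I^c}\|_\HS^2+\|1_{I^c}F1_I\|_\HS^2=o(|I|).
\end{equation}
For a bounded operator $S:H^{-1}\to\ell^2(J)$ we have
\[
\|1_IS\|_\HS^2=\sum_{x_j\in I}\|S^*e_j\|^2,\qquad
\|S1_I\|_\HS^2=\int_I\|S\delta_y\|^2\,dy .
\]
Given $\ell\ge1$, let $\Lambda=[\Omega,\Omega+\delta(\ell)]$, with
$\delta(\ell)\le1$ from Lemma~\ref{lem:few}. Choose $\psi\in C_c(\bR)$ with
$|\chi_{[0,\Omega]}-\psi|\le\chi_\Lambda$ on $[0,\infty)$. Write $F=F_1+F_2$,
where $F_1=\Gamma\psi(A)$. Then
\[
\|F_2\delta_y\|^2\le Ck_\Lambda(y,y),\qquad
\|F_2^*e_j\|^2\le\sup_{|y-x_j|\le L}k_\Lambda(y,y).
\]
By Lemma~\ref{lem:few}, $\|1_IF_2\|_\HS^2+\|F_21_I\|_\HS^2\le C(|I|/\ell+1)$,
with $C$ independent of $\ell$.

For $F_1$, apply Lemma~\ref{lem:comm} to $\theta(x)=\min(1,\dist(x,I^c)/R)$. If
$\dist(y,I^c)\ge R$, then
$1_{I^c}F_1\delta_y=1_{I^c}(F_1\theta-\theta F_1)\delta_y$ has norm at most
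$C\eta(R)$. The same holds for $1_{I^c}F_1^*e_j$ if $\dist(x_j,I^c)\ge R$. For
the other $y$ and $j$ these norms are at most $C$. So the left-hand side of
\eqref{eq:offdiag} is at most
\[
C\big(|I|/\ell+\eta(R)^2|I|+R\big).
\]
Letting $|I|$, then $R$, and then $\ell$ tend to infinity proves
\eqref{eq:offdiag}.

Let $F^\dagger$ be the pseudo-inverse of $F$. It is bounded, has range in $PW$,
and satisfies $FF^\dagger=1-Q$ and $F^\dagger F=P-Q'$. It follows that
$\|F^\dagger1_I\|_\HS^2+\|1_IF^\dagger\|_\HS^2\le C|I|$, and that
\[
\begin{split}
&\#\{j:x_j\in I\}-d(I)-\int_Ik_{[0,\Omega]}(x,x)\,dx+d'(I)\\
&\qquad=\tr(1_IFF^\dagger1_I)-\tr(1_IF^\dagger F1_I)\\
&\qquad=\tr(1_IF1_{I^c}F^\dagger1_I)-\tr(1_IF^\dagger1_{I^c}F1_I).
\end{split}
\]
In the last step the two products of the Hilbert-Schmidt operators $1_IF1_I$
and $1_IF^\dagger1_I$ cancel under the trace. The remaining terms are $o(|I|)$,
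by \eqref{eq:offdiag} and the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}
A complete interpolating system has $d=d'=0$. So in each case it suffices to
find, for all $\Omega$, $L$ and $\alpha$, a point $y$ at which
Proposition~\ref{prop:pattern} applies.

(1) For $m\in\bN$, let $p_0=1+\varepsilon_m\cos2x$ as in
Section~\ref{sec:gaps}(b), with a small $\varepsilon_m\le1/2$. Apply
Proposition~\ref{prop:pattern} with $K=2$, $L=m$ and $\alpha=1/m$ to each
$\Omega_0\in[1/m,m]$. This gives numbers $s\ge m^{-1/2}$ and $n$. Finitely many
of the intervals $(\Omega_0-1/n,\Omega_0+1/n)$ cover $[1/m,m]$. To each of them
we associate the block
\[
\beta(x)=\varepsilon_m\cos(2x/s)\,\phi_n(x).
\]
Here $0\le\phi_n\le1$ is smooth, equals one on $[-n,n]$, vanishes outside
$[-n-1,n+1]$, and has derivatives bounded independently of $n$. If
$\varepsilon_m$ was chosen small enough in terms of $m$, then $\beta$ and its
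first $m$ derivatives are bounded by $1/m$.

Enumerate the blocks for $m=1,2,\dots$ as $\beta_1,\beta_2,\dots$, and put
\[
p(x)=1+\sum_i\beta_i(x-y_i).
\]
Let $y_i\to\infty$ so fast that the supports are disjoint and that the integral
of $|p-1|+|p'|$ over $[-r,r]$ never exceeds $\gamma(r)$. Then $p-1$ and all its
derivatives vanish at infinity. A local, stable system for $PW_\Omega(A_p)$ is
$m$-local and $(1/m)$-stable for some $m$ with $\Omega\in[1/m,m]$. One of the
blocks for this $m$ satisfies the assumptions of
Proposition~\ref{prop:pattern}, with $y=y_i$.

(2) Let $p_0$ be as in Section~\ref{sec:gaps}(a), with $a_1=1$ and $a_2=4$. We
have $\ell_{n+1}-\ell_n\to0$, $\liminf\ell_n=1$ and $\limsup\ell_n=\infty$. So
every $s\ge1$ is a limit point of $(\ell_n)$, and $p_0(\cdot/s)$ is a limit in
$L^1_{\mathrm{loc}}$ of translates of $p$. Given $\Omega$, choose a gap with
right endpoint $E\ge\Omega$ and take $\Omega_0=\Omega$. Then $s_0\ge1$, and
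\eqref{eq:pattern} has a solution $y$ for every $s>s_0$ and every $n$. \qed

\subsection{Proof of Theorem~\ref{thm:strict}}
Let $p_0$ be as in Section~\ref{sec:gaps}(a), with the two values of the
telegraph process, and fix a gap of $A_{p_0}$. For rational $s>0$ and
$n\in\bN$, let $w_{s,n}$ be the probability that \eqref{eq:pattern} holds with
$y=0$. It is positive: with positive probability $p(-n)$ has the right value,
and the Poisson process has one point close to each jump of $p_0(\cdot/s)$ in
$(-n,n)$ and no other points in this interval.

The telegraph process is mixing, so the ergodic theorem applies to every
nonzero translation. Almost surely, for all $s$ and $n$, the points
$y\in(2n+1)\bZ$ that satisfy \eqref{eq:pattern} have density $w_{s,n}/(2n+1)$
in $\bR$. Also, almost surely,
\begin{equation}\label{eq:ids}
\frac1{2r}\int_{-r}^rk_{[0,\Omega]}(x,x)\,dx\to N(\Omega)
\end{equation}
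for all rational $\Omega$. Both sides are increasing in $\Omega$, and $N$ is
continuous by Lemma~\ref{lem:few}. Hence \eqref{eq:ids} holds for all
$\Omega>0$.

Fix such a realization, a bandwidth $\Omega$, and an $L$-local, $\alpha$-stable
system. Take a rational $s$ and an integer $n$ from
Proposition~\ref{prop:pattern}, with $\Omega_0=\Omega$. The intervals
$[y-n,y+n]$ with $y\in(2n+1)\bZ$ are disjoint, so
\[
\liminf_{r\to\infty}\frac{d([-r,r])+d'([-r,r])}{2r}\ge
c_0:=\frac{w_{s,n}}{2(2n+1)}>0 .
\]
If the system is sampling, then $d'=0$. Proposition~\ref{prop:count} and
\eqref{eq:ids} show that its lower density is at least $N(\Omega)+c_0$. If it is
interpolating, then $d=0$, and its upper density is at most $N(\Omega)-c_0$.
\qed

\begin{rem*}
(i) For a given law of $p$, the number $c_0$ depends only on $\Omega$, $L$ and
$\alpha$. Thus the constants of a family of systems must degenerate as their
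density approaches the Nyquist rate. For sampling, the rate can be approached.
By Lemma~\ref{lem:wirt}, the zeros of a real solution at an energy
$\Omega'>\Omega$ form a set of stable sampling for $PW_\Omega(A_p)$. By
oscillation theory their density is $N(\Omega')$, which tends to $N(\Omega)$ as
$\Omega'\downarrow\Omega$.

(ii) We have not characterized all pairs $(p,\Omega)$ that admit a complete
interpolating set. In particular, we do not know whether the boundedness of
all solutions, without \eqref{eq:hyp}, implies that such a set exists.
\end{rem*}

\end{document}
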